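\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{Res}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\ol{\overline}

\begin{document}

\title{Finite term relations, band operators and dividing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Fredholm indices which a band matrix with compact self-commutator can have. For a matrix with $2k+1$ diagonals the index function is the winding number of a dividing real algebraic curve of degree at most $2k$, taken with a complex orientation, and every such curve with bounded real part occurs. This identifies the Brown--Douglas--Fillmore classes which contain a band matrix. For the hyponormal operator attached to a shade function $g$ no compact perturbation is needed: the operator is banded if and only if one of its Gram determinants vanishes, and this happens precisely when $g$ is such a winding number. As a consequence we classify, for every $d$, the shade functions whose exponential orthogonal polynomials are complete and satisfy a $(d+2)$-term relation, and we recover each of them from one explicit inequality of degree $2d$. Among these shapes only the ellipses keep a finite term relation under squeezing Hele-Shaw flow.
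\end{abstract}

\noindent {\it Keywords: Band matrix, Fredholm index, dividing curve, exponential transform, finite term relation, hyponormal operator}

\noindent {\it MSC Classification: 47B36, 47A53, 47B20, 14P25, 33C47, 44A60}

\section{Introduction}

A finite term relation for a system of complex orthogonal polynomials says that multiplication by $z$ has a band matrix. In the plane this is a severe restriction. For Bergman polynomials it forces the domain to be an ellipse, see \cite{PS,KS} and the recent solution of the planar Khavinson--Shapiro problem \cite{SZ}; for orthogonality on a curve see \cite{D}. All the operators in question have compact self-commutator. This leads to a question which no longer refers to polynomials: which essentially normal operators have a band matrix in some orthonormal basis, at least up to a compact perturbation?

Our starting point is the work of Gustafsson and Putinar \cite{GP-finite} on the exponential orthogonal polynomials of a shade function $g$. They proved that a complete system with a three term relation comes from an ellipse. They also found that longer relations exist, one of them on a trefoil. They did not determine which shapes carry such relations, or whether $g$ can take values strictly between $0$ and $1$.

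The present article answers both the general question and the special one. A real algebraic curve is called dividing if its real points cut its Riemann surface into two halves; the choice of a half orients the real points. We prove that the index function of an essentially normal band matrix is always the winding number of such a curve, and that the least possible bandwidth is half the least possible degree (Theorem~\ref{main}). No periodicity, convergence or non-vanishing of the entries is assumed. In particular, multiplication by $z$ on the Bergman space of a square is not a compact perturbation of a band matrix in any basis.

For the hyponormal operator of a shade function the result becomes a statement about moments. On the line, a Hankel determinant formed from the exponential transform vanishes exactly when the shade function is the indicator of a finite union of intervals. Putinar \cite{P1,P2} carried this idea to the planar $L$-problem of moments. There degeneracy is a sufficient condition for extremality, and degeneracy in the analytic variable alone characterizes quadrature domains. We find all the degenerate solutions (Theorem~\ref{degenerate}): they are the regions whose oriented boundary is a dividing curve. The shapes with a finite term relation are those for which the curve has just two places at infinity, of a prescribed type (Theorem~\ref{finite}). They include smooth convex domains other than ellipses. We do not address the question, also raised in \cite{GP-finite}, of when the exponential polynomials are complete. Without completeness we obtain only the index statement of Corollary~\ref{hessenberg}.

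Several earlier ideas enter. The algebraic curve comes from a dimension count in the manner of Burchnall and Chaundy \cite{BC}; for difference operators see \cite{vMM}. Dividing curves were tied to operators with finite rank self-commutator by Yakubovich \cite{Y}, in the subnormal case. On the function theory side, Gustafsson and Tkachev \cite{GT} computed the exponential transform of a multi-sheeted algebraic domain, and the factorization $E=n/m$ in Section~\ref{sec:algebra} is a form of their result. The main new step goes in the other direction. It produces a half of a Riemann surface from a band matrix, by counting square summable joint eigenvectors modulo finitely supported ones.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

A bounded operator is {\it $k$-banded} if its matrix $(t_{ij})_{i,j\geq0}$ in some orthonormal basis satisfies $t_{ij}=0$ for $|i-j|>k$. It is {\it essentially normal} if $[T^\ast,T]$ is compact. We write $\sigma_e(T)$ for the essential spectrum.

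A {\it right limit} of a band matrix is an operator $N$ on $\ell^2(\mathbb Z)$ with entries $\lim_m t_{i+s_m,j+s_m}$, for some sequence $s_m\to+\infty$. Right limits exist by a diagonal argument. Let $N_+$ be the compression of $N$ to $\ell^2(\N)$. We use the theorem of Rabinovich, Roch and Roe \cite{RRR}: if $T-z$ is Fredholm, then $N-z$ is invertible, $N_+-z$ is Fredholm, and
\begin{equation}\label{RRR}
\ind(N_+-z)=\ind(T-z).
\end{equation}

Next we recall some real algebraic geometry, see \cite{R}. Let $X$ be the compact Riemann surface of a plane algebraic curve $F(x,y)=0$. It has one component for each distinct irreducible factor of $F$, and carries the meromorphic functions
$$
Z=x+iy,\qquad U=x-iy.
$$
If $F$ is real, conjugation induces an antiholomorphic involution $\iota$ of $X$, with $U=\ol{Z\circ\iota}$. Denote its fixed set by $X_\R$. For an irreducible real curve, $X\setminus X_\R$ is either connected or consists of two halves $X^+$, $X^-$, interchanged by $\iota$, each having all of $X_\R$ as its border. In the second case the curve is {\it dividing}.

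Suppose that $Z$ has no pole on $X_\R$ and that a half $X^+$ has been chosen. Then $\gamma=Z(\partial X^+)$ is an oriented cycle in $\C$, and we write $w_\gamma(z)$ for its winding number. By the argument principle, counting multiplicities,
\begin{equation}\label{valence}
\#\{p\in X^\pm: Z(p)=z\}=\#\{\text{poles of $Z$ in }X^\pm\}\pm w_\gamma(z),\qquad z\notin\gamma .
\end{equation}
The pole divisor of a generic linear form in $x,y$ is invariant under $\iota$. Hence the degree of the curve is an even number $2k$, and such a form has $k$ poles in each half.

A {\it dividing cycle} is a finite, possibly empty, sum $\gamma=\sum n_i\gamma_i$ of cycles of this kind, coming from distinct irreducible curves, with positive integers $n_i$. If these curves have degrees $2k_i$, the {\it degree} of $\gamma$ is $2\sum n_ik_i$.

Finally, a {\it shade function} is a measurable $g:\C\to[0,1]$ with compact support, not zero almost everywhere. We use the following facts from \cite{MP,GP}. There is an irreducible operator $T$ on an infinite dimensional Hilbert space $H$, with $[T^\ast,T]=\xi\otimes\xi$, such that
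\begin{equation}\label{E}
E(z,u):=\exp\Big[-\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{(\zeta-z)(\ol\zeta-u)}\Big]
=1-\langle (z-T)^{-1}(u-T^\ast)^{-1}\xi,\xi\rangle
\end{equation}
for large $|z|,|u|$. The vectors $T^jT^{\ast l}\xi$ span a dense subspace, and
\begin{equation}\label{gind}
g(z)=-\ind(T-z)\quad\text{for almost all }z\notin\sigma_e(T).
\end{equation}
For fixed large $u$ the integral defines $E(\cdot,u)$ as a continuous function on $\C$, bounded away from zero, and
\begin{equation}\label{dbar}
\frac{\partial}{\partial\ol z}\log E(z,u)=\frac{g(z)}{\ol z-u}.
\end{equation}
We put $b_{jl}=\langle T^{\ast l}\xi,T^{\ast j}\xi\rangle$ and, for large $|z|$,
$$
C(z)=\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{z-\zeta}=\langle(z-T)^{-1}\xi,\xi\rangle .
$$
We also write $f^\#(z)=\ol{f(\ol z)}$. For $P=\sum p_{jl}z^ju^l$, the symbol $P(T,T^\ast)$ means $\sum p_{jl}T^jT^{\ast l}$.

\section{The index of a band operator}\label{sec:index}

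In this section $T$ is a general operator, not assumed to be hyponormal. Our main result is the following.

\begin{theorem}\label{main}
Let $T$ be essentially normal and $k$-banded. Then there is a dividing cycle $\gamma$ of degree at most $2k$, contained in $\sigma_e(T)$, such that
\begin{equation}\label{index}
\ind(T-z)=-w_\gamma(z),\qquad z\notin\sigma_e(T).
\end{equation}
Conversely, for every dividing cycle $\gamma$ of degree $2k>0$ there is a $k$-banded operator $T$ with finite rank self-commutator which satisfies (\ref{index}) and whose essential spectrum is the support of $\gamma$.
\end{theorem}

The heart of the proof is a statement which does not mention a basis. Put
$$
\F_{-1}=0,\qquad \F_0={\rm ran}\,[T^\ast,T],\qquad \F_{n+1}=\F_n+T\F_n+T^\ast\F_n\quad(n\geq0),
$$
and $\M=\bigcup_n\F_n$.

\begin{proposition}\label{growth}
Assume that $\M$ is dense in $H$ and $\dim\F_n\leq kn+O(1)$. Then $\sigma_e(T)$ lies on a real algebraic curve, and (\ref{index}) holds for a dividing cycle $\gamma\subset\sigma_e(T)$ of degree at most $2k$.
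\end{proposition}

\begin{proof}
We may assume $\dim H=\infty$. Write $T=A+iB$ with $A,B$ self-adjoint. The statement is invariant under $T\mapsto e^{i\theta}T$, so we are free to rotate the coordinates.

\smallskip
{\it Step 1. The graded module.} Since $[A,B]H\subset\F_0$, the operators $A,B$ act on $\bigoplus_n\F_n/\F_{n-1}$ as commuting maps $x,y$ of degree one. This is a finitely generated graded $\C[x,y]$-module. By the growth assumption its Hilbert polynomial is a constant $r$, with $1\leq r\leq k$. The module is therefore supported at finitely many points of the projective line. A linear form which vanishes at none of these points maps $\F_n/\F_{n-1}$ bijectively onto $\F_{n+1}/\F_n$ for all large $n$. Call such a form {\it regular}. After a rotation, $x$ is regular.

Let $L$ be the combination of $A$ and $B$ given by a regular form. For $z\in\C$ and large $n$, the map $L-z:\M/\F_n\to\M/\F_{n+1}$ is bijective. So $L-z$ has finite dimensional kernel and cokernel on the vector space $\M$, with
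\begin{equation}\label{indM}
\ind\big((L-z)|_\M\big)=\dim\F_n-\dim\F_{n+1}=-r.
\end{equation}
Also, $\M$ is a finitely generated $\C[L]$-module of rank $r$.

\smallskip
{\it Step 2. The curve.} With respect to the spaces $G_n=\F_n\ominus\F_{n-1}$, both $A$ and $B$ are block tridiagonal. The blocks $A_n:G_n\to G_{n+1}$ of $A$ are invertible for large $n$. We work in the algebra of block band matrices modulo those with finitely many non-zero blocks. In this algebra $A$ and $B$ commute.

Suppose that $Y$ commutes with $A$ in this algebra and raises the index $n$ by at most $j$. Its blocks $Y_n:G_n\to G_{n+j}$ satisfy $Y_{n+1}A_n=A_{n+j}Y_n$ for large $n$. The tails of the solutions of this recursion form a space of dimension $r^2$. Filtering by $j$, we see that the monomials in $A,B$ of degree at most $s$ span a space of dimension at most $(2s+1)r^2$. The number of these monomials is quadratic in $s$. Hence there is a non-constant polynomial $F$ such that $F(A,B)$ has only finitely many non-zero blocks. Multiplying $F$ by its conjugate we make it real.

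It follows that $\sigma_e(T)\subset\{s+it: s,t\in\R,\ F(s,t)=0\}$. It also follows that $A$ and $B$ induce commuting linear maps on the algebraic quotient
$$
\mathcal Q=H/\M,
$$
and that $F(A,B)=0$ on $\mathcal Q$. Let $X$ be the Riemann surface of $F=0$. Rotating again, we arrange that $x$ is regular and vanishes at none of the points at infinity of the curve. Then
$$
\Lambda=\{p\in X:\ x(p)\in\R\cup\{\infty\}\}
$$
is a finite graph, containing $X_\R$ and all places at infinity.

\smallskip
{\it Step 3. Multiplicities.} Write $\M=\mathcal N\oplus\bigoplus_{j=1}^r\C[A]f_j$, where $\mathcal N$ is the finite dimensional torsion submodule. Put
$$
v_j(a)=(a-A)^{-1}f_j,\qquad a\in\C\setminus\R .
$$
Let $\equiv$ denote equality modulo holomorphic functions on $\C\setminus\R$ with values in a finite dimensional subspace of $\M$. If $f\in\mathcal N+\sum p_j(A)f_j$, then $(a-A)^{-1}f\equiv\sum p_j(a)v_j(a)$. Now
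$$
Bv_j(a)=(a-A)^{-1}\big(Bf_j+[B,A]v_j(a)\big),
$$
and $[B,A]v_j(a)$ is holomorphic with values in $\F_0$. Consequently
\begin{equation}\label{beta}
Av_j\equiv a\,v_j,\qquad Bv_j\equiv\sum_i\beta_{ij}(a)v_i,
\end{equation}
with an $r\times r$ matrix $\beta(a)$ holomorphic in $\C\setminus\R$.

Fix $a_0\notin\R$, and let $\mathcal P$ be the space of principal parts at $a_0$ of meromorphic functions with values in $\C^r$. Define
$$
J:\mathcal P\to\mathcal Q,\qquad J\varphi=\res_{a=a_0}\sum_j\varphi_j(a)v_j(a)\pmod\M .
$$
The standard basis of $\mathcal P$ goes to the classes of $-(A-a_0)^{-l}f_j$, $l\geq1$. These classes form a basis of $\bigcup_l(A-a_0)^{-l}\M/\M$, which is the generalized eigenspace of $A$ on $\mathcal Q$ at $a_0$. So $J$ identifies $\mathcal P$ with this eigenspace. By (\ref{beta}), it turns $A$ and $B$ into multiplication by $a$ and by $\beta(a)$.

Put $\Delta(a,b)=\det(b-\beta(a))$. A zero of $\Delta$ gives a joint eigenvector of $A,B$ in $\mathcal Q$, hence is a zero of $F$. Let $\nu(p)\geq0$ be the order of vanishing of $\Delta$ along the branch of the curve at $p$. Thus $\nu$ is a locally constant, integer valued function on $X\setminus\Lambda$.

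\smallskip
{\it Step 4. An index formula.} Choose $\tau$ in the upper half-plane so that the form $Z_\tau=x+\tau y$ is regular, vanishes at no point at infinity of the curve, and identifies only finitely many pairs of distinct points of $\Lambda$. The last condition holds for generic $\tau$. Indeed, two distinct points of $\C^2$ are identified for at most one $\tau$, and the pairs in $\Lambda\times\Lambda$ form a semialgebraic set of real dimension two.

Let $T_\tau=A+\tau B$ and $z\notin\sigma_e(T_\tau)$. The range of $T_\tau-z$ is closed and of finite codimension, and $\M$ is dense. Hence $T_\tau-z$ is surjective on $\mathcal Q$. Additivity of the index and (\ref{indM}) give
$$
\dim\ker\big((T_\tau-z)|_{\mathcal Q}\big)=\ind(T_\tau-z)+r .
$$
This finite dimensional kernel is invariant under $A$, and splits into generalized eigenspaces of $A$. Each eigenvalue $a_0$ gives a point of the curve on the line $x+\tau y=z$. If $z\notin Z_\tau(\Lambda)$, then $a_0$ is not real and Step~3 applies. By the Smith normal form, the kernel of $a+\tau\beta(a)-z$ on $\mathcal P$ has dimension equal to the order at $a_0$ of its determinant. Up to a constant factor this determinant is $\Delta(a,(z-a)/\tau)$. For all but finitely many $z$ the line meets the reduced curve transversally at smooth points. We conclude that
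\begin{equation}\label{count}
\ind(T_\tau-z)+r=\sum_{p\in X,\ Z_\tau(p)=z}\nu(p)
\end{equation}
for all $z\notin Z_\tau(\Lambda)$, with finitely many exceptions. Note here that $\sigma_e(T_\tau)\subset Z_\tau(\Lambda)$, by Step~2.

\smallskip
{\it Step 5. The curve divides.} Suppose that $\nu$ takes different values on the two sides of an edge of $\Lambda$. Let $p$ be a generic point of that edge. Then $Z_\tau$ is locally invertible at $p$, and $p$ is the only point of $\Lambda$ over $Z_\tau(p)$. So the right side of (\ref{count}) jumps at $Z_\tau(p)$, which forces $Z_\tau(p)\in\sigma_e(T_\tau)$. By Step~2, $Z_\tau(p)=Z_\tau(q)$ for some $q\in X$ with $x(q)$ and $y(q)$ real. Since $q\in\Lambda$ we have $q=p$. As $p$ lies over a smooth point of the curve, $p\in X_\R$.

Thus $\nu$ extends to a locally constant function on $X\setminus X_\R$. Let $X_i$ be the components of $X$ on which it is not constant. Each $X_i$ is disconnected by its real points, so it comes from a dividing real curve, of degree $2k_i$ say. Label the halves so that
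$$
n_i=\nu(X_i^-)-\nu(X_i^+)>0 .
$$
The function $\nu$ jumps along the whole real locus of $X_i$. Hence $Z_\tau$ maps this locus into $\sigma_e(T_\tau)$, and in particular has no pole on it. We apply (\ref{valence}), with $Z_\tau$ in place of $Z$, to the sum in (\ref{count}). It shows that $\ind(T_\tau-z)$ is a constant minus the winding number of $\sum n_iZ_\tau(\partial X_i^+)$. Taking $z$ large we find that the constant is zero, and that
$$
k\geq r\geq\sum_i\nu(X_i^-)k_i\geq\sum_in_ik_i .
$$

Finally, fix $(s,t)\in\R^2$ and move $\tau$ to the imaginary unit within the upper half-plane. The images of $A,B$ in the Calkin algebra are commuting self-adjoint elements. So whether $(A-s)+\tau(B-t)$ is Fredholm does not depend on $\tau$. Its index and the corresponding winding number are constant by continuity. This proves (\ref{index}) with $\gamma=\sum n_iZ(\partial X_i^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
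Let $N$ be a right limit of $T$. The entries of $[T^\ast,T]$ tend to zero, so $N$ is normal. Therefore the range of $[N_+^\ast,N_+]$ lies in the span of the first $k$ basis vectors, and the spaces $\F_n$ of $N_+$ have dimension at most $k(n+1)$. Their closed span reduces $N_+$. On its orthogonal complement $N_+$ is normal and contributes nothing to the index. The first assertion now follows from Proposition~\ref{growth}, from (\ref{RRR}), and from the inclusion $\sigma_e(N_+)\subset\sigma_e(T)$.

For the converse, let first $\gamma=Z(\partial X^+)$ come from one irreducible curve of degree $2k$. Let $H^2$ be the Hardy space of $X^+$ with respect to a smooth positive measure on the border. Let $T$ be the compression to $H^2$ of multiplication by $Z$. Then $T^\ast$ is the compression of multiplication by $U$.

Let $D=p_1+\dots+p_k$ be the pole divisor in $X^+$ of a generic linear form, and continue the sequence $(p_j)$ with period $k$. Denote by $V_j$ the space of functions in $H^2$ vanishing on $p_1+\dots+p_j$. Then $\dim V_j/V_{j+1}=1$ and $\bigcap V_j=0$, so unit vectors $e_j\in V_j\ominus V_{j+1}$ form an orthonormal basis. For $j\geq k$, multiplication by $Z$ or by $U$ maps $V_j$ into $V_{j-k}$. Hence $T$ is $k$-banded, and $[T^\ast,T]$ vanishes on $V_{2k}$.

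For $z\notin\gamma$, the operator $T-z$ maps $V_k$ bijectively onto the functions vanishing on the effective divisor $D+{\rm div}(Z-z)|_{X^+}$. This divisor has degree $k+w_\gamma(z)$. So $T-z$ is Fredholm of index $-w_\gamma(z)$. Since the index jumps across $\gamma$, we also have $\gamma\subset\sigma_e(T)$.

For a general cycle take direct sums. The sum of a $k'$-banded and a $k''$-banded operator is $(k'+k'')$-banded: list the two bases alternately, in groups of $k'$ and $k''$ vectors.
\end{proof}

By the theorem of Brown, Douglas and Fillmore \cite{BDF}, two essentially normal operators with the same essential spectrum and the same index function are unitarily equivalent modulo compact operators. Adding a suitable diagonal summand to the operator just constructed, we obtain a complete description.

\begin{corollary}\label{bdf}
An essentially normal operator $T$ on a separable Hilbert space is a compact perturbation of a band operator if and only if (\ref{index}) holds for some dividing cycle contained in $\sigma_e(T)$.
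\end{corollary}

The theorem applies to orthogonal polynomials without any regularity assumption.

\begin{corollary}\label{hessenberg}
Let $\mathcal H=(h_{ij})$ be the infinite Hessenberg matrix of the orthogonal polynomials of a compactly supported measure in $\C$, or of the exponential orthogonal polynomials of a shade function, complete or not. If $\mathcal H$ is a compact perturbation of a $k$-banded operator, then its index function is given by (\ref{index}), with a dividing cycle of degree at most $2k$ contained in $\sigma_e(\mathcal H)$.
\end{corollary}

\begin{proof}
In the first case $\mathcal H$ is the restriction of a normal operator to an invariant subspace, so $[\mathcal H^\ast,\mathcal H]\geq0$. In the second case it is a restriction of $T^\ast$, so $[\mathcal H^\ast,\mathcal H]\geq-\xi\otimes\xi$. The sum of the first $n+1$ diagonal entries of this commutator is
$$
|h_{n+1,n}|^2-\sum_{i\leq n<j}|h_{ij}|^2\leq\|\mathcal H\|^2 .
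$$
Hence the commutator is of trace class, and Theorem~\ref{main} applies.
\end{proof}

\section{Degenerate exponential transforms}\label{sec:algebra}

From now on $T$ is the operator attached to a shade function $g$. By (\ref{E}) and the commutation relation, the Gram matrix of the vectors $T^jT^{\ast l}\xi$, $j+l\leq k$, is a polynomial function of the moments of $g$ of degree at most $2k$. Condition (a) below says that this matrix is singular.

\begin{theorem}\label{degenerate}
For a shade function $g$ and $k\geq1$ the following are equivalent.
\begin{itemize}
\item[(a)] $P(T,T^\ast)\xi=0$ for a non-zero polynomial $P$ of total degree at most $k$.
\item[(b)] $T$ is $k$-banded.
\item[(c)] $T$ is a compact perturbation of a $k$-banded operator, and $\sigma_e(T)$ has area zero.
\item[(d)] $g=w_\gamma$ almost everywhere, for a dividing cycle $\gamma$ of degree at most $2k$.
\end{itemize}
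In this case $g$ is the characteristic function of a semialgebraic set with oriented boundary $\gamma$.
\end{theorem}

We first explain how a relation is read off from the exponential transform. All series below are expansions for large $|z|,|u|$, and $\res_u$ denotes the coefficient of $u^{-1}$.

\begin{lemma}\label{relation}
Let
$$
m(z,u)=P(z,u)+\sum_{l\geq0}r_l(z)u^{-l-1},
$$
where $P$ and all $r_l$ are polynomials. If $mE$ contains no negative powers of $u$, then $P(T,T^\ast)\xi=0$.
\end{lemma}

\begin{proof}
For $v\in H$ put $\alpha_v(z)=\langle(z-T)^{-1}v,\xi\rangle$. Let $R$ be any polynomial and $y=R(T,T^\ast)\xi$. We claim that there is a polynomial $\rho(z)$ with
\begin{equation}\label{step}
-\res_u(RE)=\rho+\alpha_y,\qquad T^\ast y=(uR+\rho)(T,T^\ast)\xi .
\end{equation}
It suffices to take $R=z^ju^l$. With $v=T^{\ast l}\xi$, formula (\ref{E}) gives
$$
-\res_u(RE)=z^j\alpha_v=\sum_{i<j}\langle T^iv,\xi\rangle z^{j-1-i}+\alpha_{T^jv}.
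$$
The commutation relation gives
$$
T^\ast T^jv=T^jT^\ast v+\sum_{i<j}\langle T^iv,\xi\rangle T^{j-1-i}\xi .
$$
Together these prove the claim.

Now let $y=P(T,T^\ast)\xi$, $P_0=P$ and $P_{l+1}=uP_l+r_l$. Since $E=1+O(1/u)$, the assumption $\res_u(u^lmE)=0$ reads $-\res_u(P_lE)=r_l$. Every $\alpha_v$ vanishes at infinity. So (\ref{step}) shows, by induction on $l$, that $P_l(T,T^\ast)\xi=T^{\ast l}y$ and $\alpha_{T^{\ast l}y}=0$. Thus $y$ is orthogonal to all $T^lT^{\ast j}\xi$, and $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degenerate}]
(a)$\Rightarrow$(b). We may assume $\deg P=k$. The graded module $M=\bigoplus\F_n/\F_{n-1}$ is generated by $\xi$, and is annihilated by the leading form $\ell_1\cdots\ell_k$ of $P$, where the $\ell_i$ are linear. Put $M_i=\ell_{i+1}\cdots\ell_kM$, so that $M_0=0$ and $M_k=M$. Each $M_i/M_{i-1}$ is cyclic and annihilated by $\ell_i$, hence has dimension at most one in each degree.

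For $1\leq i\leq k$ let $\F_{n,i}\subset\F_n$ be the preimage of the degree $n$ part of $M_i$. In lexicographic order these spaces form a chain with steps of dimension at most one. Both $T$ and $T^\ast$ map $\F_{n,i}$ into $\F_{n+1,i}$, which lies $k$ places further on. So $T$ is $k$-banded in an orthonormal basis adapted to the chain.

(b)$\Rightarrow$(c). The matrix of $\xi\otimes\xi=[T^\ast,T]$ is banded, so $\xi$ is finitely supported. Hence $\dim\F_n\leq kn+O(1)$, and Proposition~\ref{growth} applies.

(c)$\Rightarrow$(d). This follows from Theorem~\ref{main} and (\ref{gind}).

(d)$\Rightarrow$(a). The function $w_\gamma$ takes only the values $0$ and $1$, so all multiplicities in $\gamma$ equal one. Let $X^-$ be the union of the negative halves of the curves involved. Let $a(z)=\prod(z-Z(p))$, where $p$ runs, with multiplicity, over those poles of $U$ in $X^-$ at which $Z$ is finite. For $z\notin\gamma$ define
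\begin{equation}\label{n}
n(z,u)=a(z)\,(u-\ol z)^{w_\gamma(z)}\prod_{p\in X^-,\ Z(p)=z}\big(u-U(p)\big),\qquad m=\frac nE .
\end{equation}
By (\ref{valence}), $n$ is a polynomial in $u$ of constant degree $q$, the number of poles of $Z$ in $X^-$.

Fix a large $u$. The factor $a(z)$ cancels the poles of the product. By (\ref{dbar}), $m(\cdot,u)$ is therefore holomorphic off $\gamma$. When $z$ crosses a smooth arc of $\gamma$ into the region $w_\gamma=1$, one point $p$ leaves $X^-$ through the border. There $U(p)=\ol z$, so the factor which is lost is replaced by $u-\ol z$. Hence $m(\cdot,u)$ is continuous across $\gamma$, except perhaps at finitely many points near which it is bounded. By Morera's theorem it is entire.

Consider a place at infinity in $X^-$, where $Z$ and $U$ have poles of orders $e\geq0$ and $e'\geq0$. For large $|z|$ it contributes to $n$ a factor which is $O((|z|+|u|)^{\max(e,e')})$. The sum of the numbers $\max(e,e')$ is half the degree of $\gamma$. Consequently
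$$
|m(z,u)|\leq{\rm const}\,(|z|+|u|)^k
$$
for large $|z|,|u|$. So $m$ is a polynomial in $z$, and its expansion contains only monomials $z^ju^l$ with $j+l\leq k$. Let $P$ be the sum of the terms with $l\geq0$. It is not zero, since its leading term in $u$ is $a(z)u^q$. As $mE=n$ is a polynomial in $u$, Lemma~\ref{relation} gives $P(T,T^\ast)\xi=0$.
\end{proof}

For later use we record both leading terms of the polynomial $P$ just constructed. Let $q'$ be the number of poles of $U$ in $X^-$. Letting $u$, respectively $z$, tend to infinity in (\ref{n}), we find that the leading terms of $m$, and hence of $P$, are
\begin{equation}\label{leading}
a(z)\,u^q\quad\text{in }u,\qquad\qquad c\,z^{q'}\prod_p\big(u-U(p)\big)\quad\text{in }z .
\end{equation}
Here $c\neq0$, and $p$ runs, with multiplicity, over those poles of $Z$ in $X^-$ at which $U$ is finite.

\section{Finite term relations}\label{sec:finite}

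The exponential orthogonal polynomials are obtained by orthonormalizing $\xi,T^\ast\xi,T^{\ast2}\xi,\dots$. It is shown in Sections~4 and~5 of \cite{GP-finite} that they are complete in $H$ and satisfy a $(d+2)$-term relation if and only if
\begin{equation}\label{FT}
T\xi=Q(T^\ast)\xi
\end{equation}
for a polynomial $Q$ of degree at most $d$. The polynomial $Q$ is not constant, since an irreducible hyponormal operator has no eigenvectors.

\begin{theorem}\label{finite}
For a shade function $g$ and $d\geq1$ the following are equivalent.
\begin{itemize}
\item[(a)] Relation (\ref{FT}) holds with $\deg Q=d$.
\item[(b)] $g=w_\gamma$ almost everywhere, where $\gamma=Z(\partial X^+)$ for an irreducible dividing curve on which $Z$ has exactly two poles: a simple pole $\infty_+\in X^+$, and a pole of order $d$ at $\infty_-=\iota(\infty_+)$.
\end{itemize}
In this case the curve has degree $2d$, and $g$ is the characteristic function of the set
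\begin{equation}\label{shape}
|z-Q(\ol z)|^2+\|\xi\|^2<\Big\|\frac{Q(T^\ast)-Q(\ol z)}{T^\ast-\ol z}\,\xi\Big\|^2 .
\end{equation}
Moreover
\begin{equation}\label{schwarz}
U=Q^\#(Z)-C(Z)\quad\text{near }\infty_+ .
\end{equation}
\end{theorem}

The quotient in (\ref{shape}) is a polynomial in $T^\ast$ and $\ol z$. So the shape is recovered exactly from $Q$ and the numbers $b_{jl}$ with $j,l<d$.

\begin{proof}
Assume (a). Then the vectors $T^{\ast l}\xi$ span a dense subspace of $H$, so they are linearly independent. By (\ref{FT}) and the commutation relation, $T^jT^{\ast l}\xi=p(T^\ast)\xi$ with a polynomial $p$ of degree exactly $jd+l$. In particular the vectors $T^jT^{\ast l}\xi$ with $l<d$ are linearly independent. It follows that every relation of total degree at most $d$ is a scalar multiple of $z-Q(u)$: subtract the multiple which removes the monomial $u^d$.

By Theorem~\ref{degenerate}, $g=w_\gamma$ for a dividing cycle of degree at most $2d$. The polynomial $P$ constructed from $\gamma$ has degree at most $d$, hence $P=c\,(z-Q(u))$. Now compare with (\ref{leading}). We find that $q=d$, that $q'=1$, and that $Z$ and $U$ have their poles in $X^-$ at the same points. So $X^-$ contains a single place at infinity $\infty_-$, where $Z$ has order $d$ and $U$ has order one. Each irreducible curve has a place at infinity in each half, so only one curve is involved. Applying $\iota$ we obtain (b).

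Conversely, assume (b). Then (\ref{leading}) shows that $P=c\,(z-Q(u))$ with $\deg Q=d$. This is (a).

It remains to prove the two formulas. By (\ref{leading}), $m-cz$ depends on $u$ alone. We have $E=1-C^\#(u)/z+O(z^{-2})$, and the coefficient of $z^0$ in $mE$ is a polynomial in $u$. Hence
$$
m(z,u)=c\,\big(z-Q(u)+C^\#(u)\big).
$$
By (\ref{n}), $m(Z,U)=0$ near $\infty_-$. Reflection by $\iota$ gives (\ref{schwarz}).

Next consider
$$
\Phi(z,u)=\big(z-Q(u)+C^\#(u)\big)\big(u-Q^\#(z)+C(z)\big)E(z,u).
$$
It contains no negative powers of $u$, because $mE$ contains none. By the symmetry $\Phi(z,u)=\ol{\Phi(\ol u,\ol z)}$ it contains no negative powers of $z$. So $\Phi$ is a polynomial, and we can compute it by keeping only the monomials with non-negative exponents. Writing $(Q(t)-Q(u))/(t-u)=\sum_{l<d}Q_l(u)t^l$, we get
$$
\Phi(z,u)=(z-Q(u))(u-Q^\#(z))+b_{00}-\sum_{j,l<d}b_{jl}\,Q_j^\#(z)Q_l(u).
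$$
This polynomial has degree $2d$, and $\Phi(Z,U)=0$. The curve also has degree $2d$, since a generic linear form has a pole of order $d$ at each of $\infty_\pm$. So $\Phi$ is its irreducible equation.

The real zeros of $\Phi(z,\ol z)$ therefore consist of $\gamma$ and finitely many further points. The function changes sign across each arc of $\gamma$, and is positive near infinity. The function $w_\gamma$ switches between $0$ and $1$ across the same arcs, and vanishes near infinity. Hence $g$ is the characteristic function of $\{\Phi(z,\ol z)<0\}$, which is the set (\ref{shape}).
\end{proof}

For $d=1$ the curve is a conic with bounded real part, and we recover the ellipse theorem of \cite{GP-finite}.

\section{Examples}\label{sec:examples}

\subsection{Smooth shapes with a finite term relation}

Let $\phi$ be a polynomial of degree $d\geq2$ which is univalent in a neighbourhood of the closed unit disk. For small $\delta\neq0$, the function
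\begin{equation}\label{rational}
Z(t)=\frac\delta t+\phi(t)
\end{equation}
maps the unit circle onto a positively oriented analytic Jordan curve. Put $U(t)=Z^\#(1/t)$. The poles $t=0$ and $t=\infty$ give different points at infinity, and the first is a simple pole of $Z$. So $t\mapsto(Z,U)$ is birational onto its image, and Theorem~\ref{finite} applies with $X^+$ the unit disk. The interior of the curve thus carries a $(d+2)$-term relation. In particular, every Jordan domain can be approximated by domains with a finite term relation.

For example, $Z=t+\varepsilon t^2+\delta/t$, with $\varepsilon,\delta$ real, small and non-zero, bounds a smooth convex domain which is not an ellipse. The polynomial $Q$ is determined by the condition $Z-Q(U)\to0$ as $t\to\infty$. This gives
$$
T\xi=\frac{\varepsilon}{\delta^2}\,T^{\ast2}\xi+\frac1\delta\,T^\ast\xi-\frac{2\varepsilon}\delta\,\xi .
$$

The trefoil of \cite{GP-finite} corresponds to $Z=t^2+1/t$. There $Q(u)=u^2$, $b_{00}=b_{11}=1$ and $b_{01}=0$. Inequality (\ref{shape}) becomes $|z|^4<z^3+\ol z^3$, which does describe the three leaves.

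\subsection{Shapes without a band matrix}

A dividing cycle contains no line segment. So, by Corollary~\ref{bdf}, an essentially normal operator whose essential spectrum is the boundary of a polygon, and whose index inside is not zero, is not a compact perturbation of a band matrix. This covers multiplication by $z$ on the Bergman space of a square.

A smooth algebraic boundary is not enough either. The curve $x^4+y^4=1$ has genus three and a single real oval. It is not dividing, because the double of a surface with one boundary circle has even genus. The characteristic function of $\{x^4+y^4<1\}$ is an extremal solution of the $L$-problem of moments, being given by one polynomial inequality. By Theorem~\ref{degenerate}, none of its Gram determinants vanishes. In the plane, unlike on the line, extremal solutions need not be degenerate.

\section{Finite term relations under Hele-Shaw flow}\label{sec:hele}

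The last section of \cite{GP-finite} asks how finite term relations fit with Hele-Shaw dynamics. Squeezing multiplies all harmonic moments, and thus the Cauchy transform $C$, by a common factor $\lambda>0$. A point source at $z_0$ adds a term $\lambda/(z-z_0)$ to $C$. Ellipses stay ellipses under squeezing, and we show that this is the only case in which the relation survives. Call a germ at infinity {\it admissible} if it is the Cauchy transform of a shade function satisfying a relation (\ref{FT}).

\begin{proposition}
Let $g$ satisfy (\ref{FT}) with $\deg Q=d$. Then $C+\lambda/(z-z_0)$ is not admissible for any $\lambda\neq0$. If $d\geq2$, then $\lambda C$ is admissible for only finitely many $\lambda>0$.
\end{proposition}

\begin{proof}
By (\ref{schwarz}), $X$ is the Riemann surface of the algebraic function $C$, and $C(Z)$ has poles only where $Z=\infty$. The germ $C+\lambda/(z-z_0)$ has the same Riemann surface and has a pole over $z_0$. So it is not admissible.

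If $\lambda C$ is admissible, the corresponding shape has the same $X$, $Z$ and $\infty_\pm$. It is therefore determined by its involution, which interchanges $\infty_+$ and $\infty_-$. If $X$ has positive genus there are only finitely many such involutions, since the automorphisms of $X$ fixing a point form a finite group.

In genus zero we may write $Z$ in the form (\ref{rational}), with $\phi=\sum_{j\leq d}c_jt^j$, $\delta c_d\neq0$ and $\iota(t)=1/\ol t$. The possible involutions are $t\mapsto s/\ol t$, $s>0$. For $j\geq1$ there is a polynomial in $Z$ of the form $t^{-j}+\psi_j(t)$, where $\psi_j$ is a polynomial of degree $jd$ vanishing at $0$. By (\ref{schwarz}), the Cauchy transform belonging to $s$ is
$$
\sum_{j=1}^d\ol{c_j}\,s^j\psi_j(t)-\frac{\ol\delta}{s}\,t .
$$
For $d\geq2$ the functions $t,\psi_1,\dots,\psi_d$ are linearly independent. Hence $\lambda=s^d=1/s$, so $\lambda=1$.
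\end{proof}

\end{document}
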